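\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Wave fronts in narrow random channels with drift:\\ the optimal rate of approximation by the graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a KPP equation with an arbitrary bounded drift in a stationary ergodic planar channel of width of order $\ve$. The solution spreads with non-random speeds, both for $\ve>0$ and on the limiting graph. For simply connected channels with a uniformly regular boundary and a Lipschitz drift, we prove that the speeds are Lipschitz functions of $\ve\in[0,1]$ and that the limits $t\to\infty$ and $\ve\downarrow0$ commute. The resulting error $O(\ve)$ of the graph approximation cannot be improved.
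\end{abstract}

\textit{Keywords}: KPP equation, spreading speed, thin domains, diffusion on graphs, random environment.

\textit{2020 Mathematics Subject Classification}: 35K57, 35B25, 60F10, 60K37.

\section{Introduction}

Freidlin and Hu \cite{FH2} studied a KPP equation in a narrow random channel with dead-end wings, a geometry they had proposed in \cite{FH1} for molecular motors. They showed that on bounded time intervals the solution is close to that of an equation on a random graph. Their main result \cite[Theorem 6.1]{FH2} gives the front speeds on this graph, when the medium is exponentially mixing and the drift has zero mean on every cross-section. A speed is a limit as $t\to\infty$, so this does not determine the speed in the channel itself. Kim \cite{Kim} recently posed the interchange of the long-time and narrow-channel limits as an open problem for periodic tubes. In this paper we obtain the speeds in the channel and on the graph for any bounded drift, justify the interchange, and find the exact order of the error.

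Speeds in random media on the line go back to \cite{GF}. A random drift on the line is treated in \cite{NX}, \cite{BN}, \cite{GHHY}, symmetric random trees with a large reaction rate in \cite{FHT}, the whole space with a bound on the drift in terms of the reaction in \cite{Zl}, and the limit equation for tubes without wings in \cite{FS}. Convergence of operators in thin domains is studied, for example, in \cite{PR}, \cite{CEK}.

Let us describe the model. The channel is a random open connected set $D\subset\R^2$ with coordinates $(x,z)$, and the drift is a random function $V$ on $D$. Put $S_n=D\cap\{n\le x<n+1\}$, $n\in\mathbb Z$. A bounded domain $B$ is a \textit{$\Lambda$-John domain} if every point of $B$ can be joined to a fixed center by a curve $\gamma$, parametrized by arc length from that point, with $\mathrm{dist}(\gamma(s),\R^2\setminus B)\ge s/\Lambda$. Below, $\Lambda\ge2$ is a non-random constant.

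\st{Assumption 1.} For every $n$ we have $|S_n|\ge1/\Lambda$, and $S_{n-1}\cup S_n\cup S_{n+1}$ lies in a $\Lambda$-John domain $B_n\subset D$ of diameter at most $\Lambda$. Also $|V|\le\Lambda$.

\st{Assumption 2.} The pair $(D,V)$ depends measurably on the realization, and it is stationary and ergodic under the unit shift $\theta$ along the $x$-axis.

\medskip
The next assumption is used only to compare different widths.

\st{Assumption 3.} The domain $D$ is simply connected, the length of $\partial D\cap\{n\le x\le n+1\}$ is at most $\Lambda$ for every $n$, and $|\nabla V|\le\Lambda$ in $D$.

\medskip
A channel as in \cite{FH2} meets the geometric conditions if its boundary is uniformly Lipschitz. We also allow slits, vertical walls and wings that branch any number of times.

After stretching the narrow channel $\{(x,\ve z):(x,z)\in D\}$ back to $D$, the problem for $0<\ve\le1$ reads
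\[
u^\ve_t=\tfrac12\left(u^\ve_{xx}+\ve^{-2}u^\ve_{zz}\right)+Vu^\ve_x+f(u^\ve)\ \text{ in } D,\qquad u^\ve(0,x,z)=g(x),\tag{1.1}
\]
with zero co-normal derivative on $\partial D$. The function $f$ is Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and $0<f(u)\le\beta u$ on $(0,1)$, where $\beta=f'(0)$. The function $g:\R\to[0,1]$ is measurable, has bounded support, and is not a.e.\ zero.

Collapsing each connected component of each vertical cross-section of $D$ to a point gives the graph $\Gamma$. Let $l_k$ and $\overline V_k$ be the width of the channel and the cross-sectional mean of $V$ along the $k$-th edge. We attach the value $\ve=0$ to the problem
\[
u^0_t=\frac1{2l_k}\left(l_ku^0_x\right)_x+\overline V_ku^0_x+f(u^0)\ \text{ on }\Gamma,\qquad u^0(0,\cdot)=g,\tag{1.2}
\]
with continuity and $\sum\pm l_ku^0_x=0$ at the vertices.

We prove three results. First, under Assumptions 1 and 2, for every $\ve\in[0,1]$ there are non-random speeds $c_-^\ve<c_+^\ve$ such that $u^\ve\to1$ between the fronts $x=c_\pm^\ve t$ and $u^\ve\to0$ outside them (Theorem 6.1). No mixing is needed, and the drift may be arbitrarily large compared with the reaction. Second, under Assumptions 1--3 this convergence is uniform in $\ve\in[0,1]$, and
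\[
|c_\pm^\ve-c_\pm^{\ve'}|\le C|\ve-\ve'|\qquad\text{for all }\ve,\ve'\in[0,1]\tag{1.3}
\]
(Theorem 6.2). Third, there is a channel with wings for which $c_+^0-c_+^\ve$ is of exact order $\ve$ (Theorem 7.1).

The uniformity in Assumption 1 is not among the stated hypotheses of \cite{FH2}. Some condition of this kind is necessary: without it the limits need not commute, and even on the graph the front need not fill the wings (Remarks 7.1 and 7.2). The setting of \cite{Kim} also allows higher dimensions, a space-dependent reaction and a second limit in the shape of the tube. We do not treat these.

The hitting time method of \cite{FH2} is one-dimensional. We use instead heat kernel bounds in the manner of Nash, Moser and Davies (see \cite{Nash}, \cite{FaS}), together with subadditivity as in \cite{Ze}, \cite{Va}; for walks on a strip see also \cite{Pe}. The main new step is the estimate $\|u_z\|_{L^2}\le C\ve^{3/2}$ for positive solutions, which needs no description of the junctions. It rests on a stream function construction in the spirit of the dual method of \cite{PS}.

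Section 2 sets up (1.1) and (1.2) in a common form. Section 3 gives kernel bounds that are uniform in $\ve$. Section 4 compares the linear problems for different $\ve$ at all times. Section 5 proves the large deviation principle, Section 6 the theorems on fronts, and Section 7 their sharpness.

\section{Set up}

In Sections 2--4 the realization is fixed. The letters $C,C_m,\dots$ denote positive constants that depend only on $\Lambda$ and on the subscripts. They never depend on $\ve$, on the realization or on the position along the channel. We write $A\asymp B$ for two-sided bounds with such constants. Suprema and infima over subsets of $D$ are essential ones, $\|\cdot\|_r$ is the norm of $L^r(D)$, and $\av u_n=\int_{S_n}u$.

For $\ve>0$ let $\cV_\ve=H^1(D)$ and $\nabla_\ve v=(v_x,v_z/\ve)$. Following \cite{PR}, let $\cV_0=\{v\in H^1(D):v_z=0\}$ and $\nabla_0v=(v_x,0)$. In all cases $|\nabla v|\le|\nabla_\ve v|$ on $\cV_\ve$. Let $\cX_\ve$ be the closure of $\cV_\ve$ in $L^2(D)$. The closed form
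\[
\cE_\ve(u,v)=\int_D\left(\tfrac12\nabla_\ve u\cdot\nabla_\ve v-Vu_xv\right),\qquad u,v\in\cV_\ve,
\]
defines an operator $L_\ve$ by $\int vL_\ve u=-\cE_\ve(u,v)$. It generates a semigroup $P_t=P_t^\ve$ on $\cX_\ve$, with adjoint $P_t^*$. Elements of $\cV_0$ are functions on $\Gamma$, and $L_0$ is the operator in (1.2) with its gluing conditions.

The spaces $\cV_\ve$ are stable under truncation and under multiplication by bounded Lipschitz functions of $x$. If $\rho=\rho(x)$ and $|\rho'|\le m$, then $\cE_\ve(e^\rho u,e^{-\rho}v)$ and its adjoint have the form
\[
\int_D\left(\tfrac12\nabla_\ve u\cdot\nabla_\ve v+b_1u_xv+b_2uv_x+b_0uv\right),\qquad|b_i|\le C_m.\tag{2.1}
\]
By the standard theory of forms \cite{Ou}, $P_t$ and $P_t^*$ therefore act as positive analytic semigroups on all the spaces $e^\rho\cX_\ve$, and $P_t1=1$. All functions to which we apply them belong to such a space. Weak sub- and supersolutions obey the comparison principle, as one sees by testing with $e^{-2\rho}$ times the positive part of their difference.

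We take $u^\ve$, $\ve\in[0,1]$, to be the weak solution with values in $[0,1]$. It solves $u(t)=P_tg+\int_0^tP_{t-s}f(u(s))\,ds$, which is equivalent to the Feynman--Kac equation used in \cite{FH2}. Comparison gives
\[
P_{t-s}u^\ve(s)\le u^\ve(t)\le e^{\beta t}P_tg,\qquad0\le s\le t.\tag{2.2}
\]

We use two known facts about a $\Lambda$-John domain $B$ with diameter at most $\Lambda$ and area at least $1/\Lambda$. The first is the Sobolev--Poincar\'e inequality \cite{Bo}:
\[
\|v-v_B\|_{L^4(B)}\le C\|\nabla v\|_{L^2(B)},\tag{2.3}
\]
where $v_B$ is the mean of $v$. The second (\cite{ADM}, \cite{DRS}) is that for $r\in\{2,4\}$ and $F\in L^r(B)$ with zero mean there is a field $J\in W_0^{1,r}(B)^2$ with
\[
-\mathrm{div}\,J=F,\qquad\|J\|_{W^{1,r}}\le C\|F\|_{L^r}.\tag{2.4}
\]

The sets $B_n$ have bounded overlap, so (2.3) gives $\|v\|_4\le C\|v\|_{H^1(D)}$. It also gives
\[
\mathrm{Var}_\mu(v)\le C\int_D|\nabla v|^2d\mu,\tag{2.5}
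\]
where $\mu$ is the probability measure on $D$ with density proportional to $e^{-|x|}$. Indeed, let $v_n$ be the mean of $v$ on $S_n$ and $E_n=\int_{B_n}|\nabla v|^2$. Then $\|v-v_n\|^2_{L^2(S_n)}+|v_{n\pm1}-v_n|^2\le CE_n$. Hence $|v_n-v_0|^2\le C\sum_{0\le k<n}e^{(n-k)/2}E_k$ for $n>0$, and similarly for $n<0$. Summing with the weights $e^{-|n|}$ gives (2.5).

\section{Auxiliary results}

In this section only Assumption 1 is used, and $\ve\in[0,1]$.

\st{Lemma 3.1.} \textit{For $m\ge0$, $t\ge1/4$ and $h\ge0$,
\[
P_th(x,z)\le e^{C_mt}\int_De^{-m|x-x'|}h(x',z')\,dx'dz'.
\]
The same holds for $P_t^*$.}

\st{Proof.} Let $w(t)\ge0$ evolve under a form (2.1). For $r\ge2$ test the equation with $w^{r-1}$, truncated in the usual way. With $y=w^{r/2}$ this gives
\[
\frac d{dt}\|y\|_2^2+\tfrac12\|\nabla_\ve y\|_2^2\le C_mr^2\|y\|_2^2 .
\]
So $e^{-C_mrt}\|w(t)\|_r$ is non-increasing. By the Sobolev inequality, $\int_s^{s+\tau}\|w\|_{2r}^r\,dt\le Ce^{C_mr^2\tau}\|w(s)\|_r^r$. These two facts imply
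\[
\|w(s+\tau)\|_{2r}\le(C/\tau)^{1/r}e^{C_mr\tau}\|w(s)\|_r .
\]
Iterating with $r=2^k$ and $\tau=3t\,4^{-k}$, $k\ge1$, we get $\|w(t)\|_\infty\le Ct^{-1}e^{C_mt}\|w(0)\|_2$. The class (2.1) is closed under adjoints. By duality, $e^{-\rho}P_te^\rho$ and $e^{-\rho}P^*_te^\rho$ map $L^1$ to $L^\infty$ with norm at most $Ct^{-2}e^{C_mt}$. To get the claim on $S_n$, take $\rho=m|x-n|$. $\square$

\st{Lemma 3.2.} \textit{For $|i-j|\le R$, $1\le t\le2$ and $h\ge0$ we have $P_th\ge C_R^{-1}\av h_j$ on $S_i$. The same holds for $P_t^*$.}

\st{Proof.} We may assume that $i=0$, that $h$ is bounded and vanishes outside $S_j$, and that $\int h=1$.

First consider the semigroup $\overline P_t$ with $V=0$, which is symmetric. We use Nash's argument. The function $v=\overline P_th$ has integral $1$, and $v\le C_Re^{-|x|}$ for $1/4\le t\le1$ by Lemma 3.1. So for these $t$ we have $\mu\{v\ge\delta\}\ge\delta$, with $\delta=1/C_R$. For $\eta>0$ put $w=\ln(v+\eta)$ and $G(t)=\int w\,d\mu$. By (2.5),
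\[
G'=\frac12\int\left(|\nabla_\ve w|^2+\mathrm{sign}(x)w_x\right)d\mu\ge\frac14\int|\nabla w|^2d\mu-\frac14\ge\frac\delta C(\ln\delta-G)_+^2-\frac14 .
\]
This Riccati inequality gives $G\ge-C_R$ on $[1/2,1]$, whatever the values of $G(1/4)$ and $\eta$. Let $\tilde h$ be a second function like $h$, supported in $S_0$, and let $\tilde v=\overline P_t\tilde h$. By Jensen's inequality, for $1/2\le t\le1$,
\[
\int\tilde h\,\overline P_{2t}h=\int v\tilde v\ge C^{-1}\int v\tilde v\,d\mu\ge C_R^{-1}.
\]
Since $\tilde h$ is arbitrary, the lemma holds for $\overline P_t$.

Now let $P^\pm_t$ be the semigroups with drifts $\pm V$. Put $u_\pm=P_t^\pm h+\eta$, $w=\sqrt{u_+u_-}$ and $y=\ln(u_+/u_-)$. Let $\Delta_\ve$ denote $2L_\ve$ for $V=0$. The chain rule gives, in the weak sense,
\[
w_t-\tfrac12\Delta_\ve w=\left(\tfrac18|\nabla_\ve y|^2+\tfrac12Vy_x\right)w\ge-\tfrac12\Lambda^2w .
\]
By comparison, and letting $\eta\downarrow0$, we obtain $(\overline P_th)^2\le e^{\Lambda^2t}\,P_t^+h\cdot P_t^-h$. Lemma 3.1 bounds $P_t^-h$ from above, so $P_t^+h\ge C_R^{-1}$ on $S_0$. The claim for $P_t^*$ follows by duality. $\square$

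\medskip
Let $\cP_\ve(K)$ be the set of nonzero functions $u\ge0$ that lie in the domain of $L_\ve$ in some space $e^\rho\cX_\ve$ and satisfy $|L_\ve u|\le Ku$. Define $\cP_\ve^*(K)$ in the same way with $L_\ve^*$.

\st{Lemma 3.3.} \textit{If $u\in\cP_\ve(K)\cup\cP_\ve^*(K)$, then for all $n$
\[
\av u_{n\pm1}\le C_K\av u_n,\qquad C_K^{-1}\av u_n\le u\le C_K\av u_n\ \text{ on }S_n,\qquad\|\nabla_\ve u\|_{L^2(S_n)}\le C_K\av u_n .
\]}

\st{Proof.} Take $u\in\cP_\ve(K)$; the other case is the same. From $|\frac d{dt}P_tu|=|P_tL_\ve u|\le KP_tu$ we get $e^{-K}u\le P_1u\le e^Ku$. Lemma 3.2 gives $u\ge C_K^{-1}\av u_j$ on $S_n$ for $|j-n|\le1$. Hence $\av u_j\le e^{m_0|j-n|}\av u_n$ for all $j,n$, where $m_0=C_K$. Lemma 3.1 with $m=m_0+1$ then gives the upper bound on $S_n$. For the gradient bound, test with $u$ times the square of a cut-off function of $x$. $\square$

\section{Convergence of the linear problems}

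In this section Assumptions 1 and 3 are in force. We study
\[
M_\ve(t,p)=\int_De^{px}P_t^\ve\1_{S_0},\qquad p\in\R .
\]

\st{Theorem 4.1.} \textit{For $|p|\le R$, $t\ge0$ and $\ve,\ve'\in[0,1]$,
\[
|\ln M_\ve(t,p)-\ln M_{\ve'}(t,p)|\le C_R\left(1+|\ve-\ve'|\,t\right).
\]}

The proof needs several lemmas. Let $\Pi$ be the operator of averaging over the connected components of the vertical cross-sections of $D$, and let $Q=1-\Pi$. These are orthogonal projections that commute with multiplication by functions of $x$, and $\Pi$ is a contraction in $L^4$. We have $\|Qv\|_{L^2(S_n)}\le\Lambda\|v_z\|_{L^2(S_n)}$. Also $Qv_x=0$ for $v\in\cV_0$, and $\Pi\psi_z=0$ for $\psi\in H^1_0(D)$.

Fix $\ve\in(0,1]$ and put
\[
[v]_A=\|Qv_x\|_{L^2(A)}+\ve^{-1}\|v_z\|_{L^2(A)},\qquad W=D\cap\{|x|\le\Lambda+5\}.
\]
By Assumption 1, $W$ has diameter at most $C$, and $B_0\subset\{|x|\le\Lambda+1\}$.

\st{Lemma 4.1.} \textit{If $\sigma\in L^2(D)$ has bounded support and $\int\sigma v_x=0$ for all $v\in\cV_0$, then $\Pi\sigma=0$.}

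\st{Proof.} Take a closed rectangle $I\times I'\subset D$. For $y\in I$ let $\gamma_y$ be the component of the cross-section that contains $\{y\}\times I'$. It is a cross-cut of a simply connected domain, so $D\setminus\gamma_y$ has two components, one on each side of $\gamma_y$. Let $D^+_y$ be the one on the right; these sets decrease with $y$. For bounded $\chi$ put $v=\int_I\chi(y)\1_{D_y^+}\,dy$. In $D$ we have $v_z=0$, while $v_x=\chi(x)$ on $\bigcup_y\gamma_y$ and $v_x=0$ elsewhere. Multiply $v$ by a cut-off function of $x$ equal to $1$ near the support of $\sigma$. The hypothesis then gives $\int_I\chi(y)\int_{\gamma_y}\sigma\,dz\,dy=0$. So $\int_{\gamma_y}\sigma\,dz=0$ for a.e.\ $y$. The interiors of countably many such rectangles cover $D$. $\square$

\medskip
The next lemma is the geometric core of the proof.

\st{Lemma 4.2.} \textit{Let $Y\in H^1(D)$ be continuous and vanish for $|x|>\Lambda+2$. Suppose that $\|Y_x\|_2\le1$, and that $|Y(x,z_1)-Y(x,z_2)|\le|z_1-z_2|^{1/2}$ along vertical segments contained in $D$. Then there is $\psi\in H^1_0(D)$, vanishing for $|x|>\Lambda+3$, such that $|\psi|\le C$ and
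\[
\|QY-\psi_z\|_2+\ve\|\psi_x\|_2\le C\sqrt\ve .
\]}

\st{Proof.} \textit{Step 1: most vertical segments can be moved sideways.} For $z_1<z_2$ let $A(z_1,z_2)$ be the open set of those $x$ for which $\{x\}\times[z_1,z_2]\subset D$. Let $\nu(x)$ be the area of the set of pairs $z_1<z_2$ such that
\[
x\in A(z_1,z_2),\qquad[x-2\ve,x+2\ve]\not\subset A(z_1,z_2).\tag{4.1}
\]
Let $N(z)$ be the number of points of $\partial D$ at height $z$ with $|x|\le\Lambda+5$. The integral $\int N\,dz$ is at most the length of this part of $\partial D$, so it is at most $C$.

Suppose that $x_1,x_2\in A(z_1,z_2)$ and that the horizontal sides of $[x_1,x_2]\times[z_1,z_2]$ miss $\partial D$. Then the boundary of this rectangle lies in $D$. By simple connectedness so does the whole rectangle. Hence $A(z_1,z_2)\cap\{|x|\le\Lambda+5\}$ has at most $1+N(z_1)+N(z_2)$ components. Each component contains a set of length at most $4\ve$ of points $|x|\le\Lambda+3$ that satisfy (4.1). By Fubini's theorem,
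\[
\int_{|x|\le\Lambda+3}\nu(x)\,dx\le C\ve.\tag{4.2}
\]

\textit{Step 2: comparison of cross-sections.} For a bounded open set $O\subset\R$, let $Q_O$ be the orthogonal projection of $L^2(\R)$ onto the functions that vanish off $O$ and have zero mean on each component of $O$. Put
\[
D_x=\{z:(x,z)\in D\},\qquad O_y=\{z:[y-\ve,y+\ve]\times\{z\}\subset D\}.
\]
Let $|x-y|<\ve$. Then $O_y\subset D_x$, and the range of $Q_{O_y}$ is contained in that of $Q_{D_x}$.

For a continuous function $\phi$ on an interval we have
\[
\int_a^b|\phi-\phi_{[a,b]}|^2=\iint_{a<z_1<z_2<b}\frac{2\,(\phi(z_2)-\phi_{[z_1,z_2]})(\phi_{[z_1,z_2]}-\phi(z_1))}{z_2-z_1}\,dz_1dz_2 ,
\]
where the subscripts denote means. To check this, note that the $b$-derivative of the left side is $(\phi(b)-\phi_{[a,b]})^2$, and differentiate again in $a$. For $\phi=Y(x,\cdot)$ the integrand on the right is at most $2$ in absolute value. A pair with $[z_1,z_2]\subset D_x$ and $[z_1,z_2]\not\subset O_y$ satisfies (4.1). Therefore
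\[
\|(Q_{D_x}-Q_{O_y})Y(x,\cdot)\|^2=\|Q_{D_x}Y(x,\cdot)\|^2-\|Q_{O_y}Y(x,\cdot)\|^2\le2\nu(x).
\]
For $z\in O_y$ we can estimate $Y(x,z)-Y(y,z)$ along a horizontal segment in $D$. So the function $d_{x,y}=Q_{D_x}Y(x,\cdot)-Q_{O_y}Y(y,\cdot)$ satisfies
\[
\|d_{x,y}\|^2_{L^2(\R)}\le4\nu(x)+2\ve\int_{D\cap\{|x'-x|<\ve\}}Y_x^2\,dx'dz=:\omega(x).
\]
By (4.2), $\int_{|x|\le\Lambda+3}\omega\,dx\le C\ve$.

\textit{Step 3: the stream function.} Let $\varphi_y(z)=\int_{-\infty}^zQ_{O_y}Y(y,\cdot)$. Then $\varphi_y\in H_0^1(O_y)$ and $|\varphi_y|\le C$. Let $k_\ve$ be a standard mollifier supported in $(-\ve,\ve)$, and put
\[
\psi(x,z)=\int k_\ve(x-y)\varphi_y(z)\,dy .
\]
For each $y$ the integrand belongs to $H^1_0(D)$, so $\psi$ does too. Since $\int k_\ve=1$ and $\int k_\ve'=0$,
\[
QY-\psi_z=\int k_\ve(x-y)d_{x,y}(z)\,dy,\qquad\psi_x=-\int k_\ve'(x-y)\int_{-\infty}^zd_{x,y}(z')\,dz'\,dy .
\]
On the cross-section at $x$, the squared $L^2$ norms of these functions are at most $\omega(x)$ and $C\ve^{-2}\omega(x)$. Integrating in $x$ finishes the proof. $\square$

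\st{Corollary 4.1.} \textit{Let $Y$ vanish for $|x|>\Lambda+1$. Then $|\int_DQY\,v_x|\le C\delta\,[v]_W$ for all $v\in H^1(W)$, in each of the following cases:}

(a) $\delta=\sqrt\ve\,\|Y\|_{W^{1,4}(\R^2)}$;

(b) $\delta=\ve^{1/3}\|Y\|_{H^1(\R^2)}$;

(c) \textit{$Y=bu$, where $b$ vanishes for $|x|>\Lambda+1$ and $|b|+|\nabla b|\le C$ in $D$, and} $\delta=\sqrt\ve\,(\|u\|_{L^\infty(W)}+\|\nabla_\ve u\|_{L^2(W)})$.

\st{Proof.} For $\psi\in H_0^1(D)$ supported in $W$ we have $\int\psi_zv_x=\int\psi_xv_z$ and $\Pi\psi_z=0$. Hence
\[
\Big|\int QY\,v_x\Big|=\Big|\int(QY-\psi_z)Qv_x+\psi_xv_z\Big|\le\left(\|QY-\psi_z\|_2+\ve\|\psi_x\|_2\right)[v]_W.\tag{4.3}
\]
Case (a) follows from Lemma 4.2 and the embedding $W^{1,4}(\R^2)\subset C^{1/2}$, even if $Y$ only vanishes for $|x|>\Lambda+2$.

In case (b), let $Y_r$ be $Y$ mollified at the scale $r=\ve^{1/3}$. Then $\|Y-Y_r\|_2\le Cr\|Y\|_{H^1}$ and $\|Y_r\|_{W^{1,4}}\le Cr^{-1/2}\|Y\|_{H^1}$. Apply (a) to $Y_r$, and (4.3) with $\psi=0$ to $Y-Y_r$.

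In case (c), let $\psi$ be given by Lemma 4.2 for $b$, and use $\psi u\in H^1_0(D)$ in (4.3). Since $Q(b\,\Pi u)=(Qb)\Pi u$,
\[
Q(bu)-(\psi u)_z=Q(b\,Qu)-(Qb)Qu+(Qb-\psi_z)u-\psi u_z .
\]
Both $Qu$ and $u_z$ have norm at most $C\ve\|\nabla_\ve u\|_{L^2(W)}$ in $L^2(W)$. So the right side has norm at most $C\delta$. The same bound holds for $\ve(\psi u)_x=\ve\psi_xu+\ve\psi u_x$. $\square$

\medskip
We now localize the equation. Fix a smooth $\zeta(x)\ge0$, supported in $(-1,2)$ and positive on $[0,1]$, with $\sum_n\zeta(x-n)=1$. Let $\ve_1\in\{0,\ve\}$, and let $u$ belong to $\cP_{\ve_1}(K)$ or to $\cP^*_{\ve_1}(K)$, with $\av u_0=1$. In the first case put $G=L_{\ve_1}u$ and $(V_1,V_2)=(V,0)$. In the second put $G=L^*_{\ve_1}u$ and $(V_1,V_2)=(0,V)$. For $v\in H^1(W)$ define
\[
r(v)=\int_D\left[\tfrac12\nabla_{\ve_1}u\cdot\nabla_{\ve_1}(\zeta v)-V_1u_x\zeta v-V_2u(\zeta v)_x+G\zeta v\right].
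\]
By the equation, $r(v)=0$ if $v$ is locally in $\cV_{\ve_1}$. Expanding the derivatives of $\zeta v$, we find that the coefficient of $v$ is $-F$, where
\[
F=\left(\zeta V_1-\tfrac12\zeta'\right)u_x+\zeta'V_2u-\zeta G .
\]
The function $F$ vanishes outside $B_0$. It has zero mean because $r(1)=0$, and $\|F\|_2\le C_K$ by Lemma 3.3. Take any $J\in H^1_0(B_0)^2$ with $-\mathrm{div}\,J=F$, extend it by zero, and put $Y=J_1+\zeta V_2u$. Then
\[
r(v)=\int_D\left[\tfrac12\zeta\nabla_{\ve_1}u\cdot\nabla_{\ve_1}v-Yv_x-J_2v_z\right].
\]
As $r$ vanishes on $\cV_0$, Lemma 4.1 gives $\frac12\zeta\,\Pi u_x=\Pi Y$. Consequently
\[
r(v)=\frac12\int_D\zeta\left(Qu_x\,Qv_x+\ve^{-2}u_zv_z\right)-\int_D\left(QY\,v_x+J_2v_z\right).\tag{4.4}
\]
The first integral vanishes when $\ve_1=0$.

If $J$ is chosen by (2.4) with exponent $2$, then $\|Y\|_4\le C_K$, and so $\|\Pi u_x\|_{L^4(S_0)}\le C_K$. By translation, $\|\Pi u_x\|_{L^4(S_n)}\le C_K\av u_n$ for all $n$. This allows a better choice of $J$. Let $F''$ be the function $(\zeta V_1-\frac12\zeta')Qu_x$ on $B_0$ minus its mean, and let $F'=F-F''$. Then $\|F'\|_4\le C_K$ and $\|F''\|_2\le C\|Qu_x\|_{L^2(W)}$. Apply (2.4) to $F'$ with exponent $4$ and to $F''$ with exponent $2$, and let $J$ be the sum of the two fields. Now $Y$ is a sum of three terms, covered by the three cases of Corollary 4.1. Also $\|J_2\|_2\le C_K$. We obtain
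\[
\Big|\int_D\left(QY\,v_x+J_2v_z\right)\Big|\le C_K\left(\sqrt\ve+\ve^{1/3}\|Qu_x\|_{L^2(W)}\right)[v]_W.\tag{4.5}
\]

\st{Lemma 4.3.} \textit{If $u\in\cP_\ve(K)\cup\cP^*_\ve(K)$, then $[u]_{S_n}\le C_K\sqrt\ve\,\av u_n$ for all $n$. In particular $\|u_z\|_{L^2(S_n)}\le C_K\ve^{3/2}\av u_n$.}

\st{Proof.} Put $\Theta=\sup_n[u]_{S_n}/\av u_n$. By Lemma 3.3, $\Theta\le C_K$. Normalize so that $\av u_0=1$; then $[u]_W\le C_K\Theta$. Since $r(u)=0$, (4.4) and (4.5) give $[u]_{S_0}^2\le C_K(\sqrt\ve+\ve^{1/3}\Theta)\Theta$. The same argument applies to every $S_n$, so $\Theta\le C_K\sqrt\ve+C_K\ve^{1/3}\Theta$. For small $\ve$ the last term can be absorbed. For the remaining $\ve$ the bound $\Theta\le C_K$ suffices. $\square$

\st{Lemma 4.4.} \textit{Let $\ve'=0$ or $\ve/2\le\ve'\le\ve$. If $\Phi\in\cP_\ve(K)$, $\Psi\in\cP^*_{\ve'}(K)$ and $\int\Phi\Psi<\infty$, then
\[
\Big|\int_D\left(\Psi L_\ve\Phi-\Phi L^*_{\ve'}\Psi\right)\Big|\le C_K(\ve-\ve')\int_D\Phi\Psi .
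\]}

\st{Proof.} By Lemma 3.3, $\int\Phi\Psi\asymp\sum_n\av\Phi_n\av\Psi_n$ and all the integrals below converge absolutely. So we may use $\Psi$ and $\Phi$ as test functions through the partition of unity $\zeta(x-n)$.

If $\ve'>0$, the integral on the left equals $\frac12(\ve'^{-2}-\ve^{-2})\int\Phi_z\Psi_z$. Apply Lemma 4.3 and the inequality $(\ve'^{-2}-\ve^{-2})(\ve\ve')^{3/2}\le3(\ve-\ve')$.

If $\ve'=0$, it equals $-\cE_\ve(\Phi,\Psi)-\int\Phi L_0^*\Psi=-\sum_nr_n(\Phi)$. Here $r_n$ is the functional $r$ built from $u=\Psi$ and $\zeta(x-n)$. We have $Q\Psi_x=0$. So (4.4), (4.5) and Lemma 4.3 for $\Phi$ give $|r_n(\Phi)|\le C_K\sqrt\ve\,\av\Psi_n\cdot\sqrt\ve\,\av\Phi_n$. $\square$

\st{Proof of Theorem 4.1.} Let $\ve'<\ve$. It suffices to treat $\ve'=0$ and $\ve'\ge\ve/2$. Indeed, in the remaining case we can compare both with $0$, since then $\ve+\ve'\le3(\ve-\ve')$.

If $|\rho'|\le m$, Lemmas 3.1 and 3.2 give $P_\tau e^\rho\asymp e^\rho$ for $1\le\tau\le2$. So $\phi=\int_1^2P_\tau e^\rho\,d\tau$ satisfies $\phi\asymp e^\rho$ and $|L_\ve\phi|=|P_2e^\rho-P_1e^\rho|\le C_m\phi$. By positivity, $P_s\phi\in\cP_\ve(C_m)$ \textit{for all} $s\ge0$. The same is true for the adjoints.

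Put $\Psi^\ve(s)=\int_{s+1}^{s+2}(P_\tau^\ve)^*e^{px}\,d\tau$, and define $\Psi^{\ve'}$ likewise. Then $\Psi^\ve(s)\asymp(P^\ve_s)^*e^{px}$, so $\av{\Psi^\ve(s)}_0\asymp M_\ve(s,p)$. By Lemma 3.3 there is $m_0=C_R\ge R$ such that $\av{\Psi^\ve(s)}_n\le e^{m_0|n|}\av{\Psi^\ve(s)}_0$ for all $s$, $n$ and $\ve$. Put $m=m_0+1$. Then
\[
\int_De^{-m|x|}\Psi^\ve(s)\asymp M_\ve(s,p),\tag{4.6}
\]
and the same holds for $\ve'$. Let
\[
\Phi(s)=\int_{s+1}^{s+2}P^\ve_\tau e^{-m|x|}\,d\tau,\qquad A(s)=\int_D\Phi(s)\Psi^{\ve'}(t-s).
\]
Lemma 4.4 gives $|A'|\le C_R(\ve-\ve')A$. By (4.6), $A(0)\asymp M_{\ve'}(t,p)$ and
\[
A(t)\asymp\int_De^{px}P_t^\ve\Phi(0)\asymp\int_D\Phi(0)\Psi^\ve(t)\asymp M_\ve(t,p).
\]
Integrating the inequality for $A'$ proves the theorem. $\square$

\section{The large deviation principle}

Now Assumptions 1 and 2 are in force, and $\ve\in[0,1]$ is fixed. Put
\[
q(t;i,j)=\inf_{S_i}P_t\1_{S_j}.
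\]
This is the least probability for the diffusion started in $S_i$ to be in $S_j$ at time $t$. By the semigroup property,
\[
q(t+s;i,k)\ge q(t;i,j)\,q(s;j,k).\tag{5.1}
\]
Splitting $[0,t]$ into intervals of length between $1$ and $2$ and using Lemma 3.2, we get
\[
e^{-C_Rt}\le q(t;i,j)\le1\qquad\text{for }t\ge1,\ |i-j|\le Rt.\tag{5.2}
\]
Lemma 3.2 also gives
\[
\Lambda^{-1}q(t;i,j)\le\av{P_t\1_{S_j}}_i\le Cq(t+\tau;i,j),\qquad1\le\tau\le2.\tag{5.3}
\]

\st{Theorem 5.1.} \textit{There is a non-random convex function $I=I_\ve$ on $\R$ such that, almost surely, for every $R$,
\[
\max_{|i|\le Rt}\left|\frac{\ln q(t;i,0)}t+I\Big(\frac it\Big)\right|\to0,\qquad\max_{|i|\le Rt}\left|\frac{\ln q(t;0,-i)}t+I\Big(\frac it\Big)\right|\to0\tag{5.4}
\]
as $t\to\infty$. We have $\min I=0$, $I(c)\ge m|c|-C_m$ for every $m$, and $I\le C_R$ on $[-R,R]$. Moreover, almost surely, for every $p$,
\[
\lim_{t\to\infty}\frac1t\ln M_\ve(t,p)=H_\ve(p):=\max_c\,(pc-I_\ve(c)).\tag{5.5}
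\]}

\st{Proof.} Let $c=n/T$ with integers $n$ and $T\ge1$. By (5.1) and (5.2), the array $X_{k,l}=-\ln q((l-k)T;ln,kn)$, $k<l$, is subadditive, nonnegative and integrable. It is stationary under $\theta^n$. By Kingman's theorem, $X_{0,k}/(kT)$ converges almost surely and in $L^1$ to a bounded limit $I(c)$. From
\[
q((k+2)T;(k+2)n+1,1)\ge q(T;(k+2)n+1,kn)\,q(kT;kn,0)\,q(T;0,1)
\]
and (5.2) we get $I(c)\circ\theta\le I(c)$. By ergodicity $I(c)$ is non-random.

The function $(t,i)\mapsto-\E\ln q(t;i,0)$ is subadditive, so $I$ is convex on the rationals. It is locally bounded by (5.2). Hence it extends to a continuous convex function on $\R$.

Fix $\delta\in(0,1/2)$ and a finite $\delta$-net of rationals in $[-R,R]$. Given $|i|\le Rt$, choose $c=n/T$ in the net with $|c-i/t|\le\delta$. Choose integers $k_\pm$ with $|k_\pm T-(1\pm\delta)t|\le T$. For large $t$ we have $|k_\pm n-i|\le(R+2)|k_\pm T-t|$. So (5.1) and (5.2) give
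\[
e^{-C_R\delta t}q(k_-T;k_-n,0)\le q(t;i,0)\le e^{C_R\delta t}q(k_+T;k_+n,0).
\]
Letting $t\to\infty$ and then $\delta\downarrow0$ proves the first limit in (5.4). The second is proved in the same way. It has the same $I$ because $q(t;0,-i)$ and $q(t;i,0)$ have the same law.

The bounds on $I$ follow from Lemma 3.1 and (5.2). For large $R$, Lemma 3.1 and $P_t1=1$ give $\sum_{|j|\le Rt}\av{P_t\1_{S_j}}_0\ge1/(2\Lambda)$ for large $t$. Together with (5.3) and the second limit in (5.4), this shows that $\min I=0$.

Finally, by Lemma 3.1 with $m=|p|+1$, the region $|x|>Rt$ contributes at most $Ce^{(C_m-R)t}$ to $M_\ve(t,p)$. For the remaining slabs use (5.3) and (5.4). Taking $R$ large gives (5.5). $\square$

\section{Wave front propagation in the channel and on the graph}

From now on constants may also depend on $f$ and $g$. Define
\[
c_+^\ve=\min_{p>0}\frac{\beta+H_\ve(p)}p,\qquad c_-^\ve=-\min_{p>0}\frac{\beta+H_\ve(-p)}p .\tag{6.1}
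\]
By Theorem 5.1 we have $H_\ve(p)\ge-C|p|$, $H_\ve(\pm1)\le C$, and $H_\ve(p)\ge R|p|-C_R$ for every $R$. So the minima are attained in an interval $[1/C,C]$ that depends only on $\Lambda$ and $\beta$. By Legendre duality, $[c_-^\ve,c_+^\ve]=\{I_\ve\le\beta\}$. Since $I_\ve$ is convex and $\min I_\ve=0<\beta$, we have $c_-^\ve<c_+^\ve$, and $I_\ve<\beta$ on $(c_-^\ve,c_+^\ve)$. The two speeds may have the same sign.

\st{Theorem 6.1.} \textit{Let Assumptions 1 and 2 hold, and let $\ve\in[0,1]$. Almost surely, for every $\delta>0$,
\begin{align*}
&\lim_{t\to\infty}\sup\left\{u^\ve(t,x,z):x/t\notin[c_-^\ve-\delta,c_+^\ve+\delta]\right\}=0,\tag{6.2}\\
&\lim_{t\to\infty}\sup\left\{1-u^\ve(t,x,z):x/t\in[c_-^\ve+\delta,c_+^\ve-\delta]\right\}=0.\tag{6.3}
\end{align*}
If $V=0$, or if $\ve=0$ and $\Pi V=0$, then $c_-^\ve=-c_+^\ve$.}

\medskip
The case $\ve=0$, $\Pi V=0$ is that of \cite{FH2}. Thus the two speeds defined there by two separate rate functions have the same absolute value.

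\st{Theorem 6.2.} \textit{Let Assumptions 1--3 hold. Then
\[
|c_\pm^\ve-c_\pm^{\ve'}|\le C|\ve-\ve'|\qquad\text{for all }\ve,\ve'\in[0,1],
\]
where $C$ depends only on $\Lambda$ and $\beta$. Almost surely, the limits (6.2) and (6.3) are uniform in $\ve\in[0,1]$.}

\medskip
In particular, if $t\to\infty$ and $\ve\downarrow0$ in either order, or simultaneously in any way, the fronts move with the graph speeds $c_\pm^0$. We first prove two lower bounds, which need only Assumptions 1 and 2.

\st{Lemma 6.1.} \textit{Let $\ve_0\in[0,1]$, let $\cK\subset(c_-^{\ve_0},c_+^{\ve_0})$ be a compact interval, and let $\eta>0$. There is a non-random neighborhood $\cN$ of $\ve_0$ in $[0,1]$ with the following property. Almost surely, for all large $t$ and all $\ve\in\cN$, we have $u^\ve(t)\ge e^{-\eta t}$ on $\{x/t\in\cK\}$.}

\st{Proof.} \textit{Step 1: one velocity.} Let $c\ne0$ be rational with $I_{\ve_0}(c)<\beta$. Choose $\beta'\in(I_{\ve_0}(c),\beta)$, and $\alpha\in(0,1)$ with $f(u)\ge\beta'u$ on $[0,\alpha]$. For a large integer $T$ such that $n=cT$ is an integer, put
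\[
\tilde q_\ve=\int_{T-2}^{T-1}\av{P^\ve_s\1_{S_0}}_n\,ds .
\]
By (5.1)--(5.3), $C^{-1}q_\ve(T-3;n,0)\le\tilde q_\ve\le C_0\,q_\ve(T;n,0)$, with a constant $C_0$ depending only on $\Lambda$. By Theorem 5.1 and bounded convergence, we can fix $T$ so that $\beta'T+\E\ln(\tilde q_{\ve_0}/C_0)>0$.

The number $\tilde q_\ve$ is continuous in $\ve\in[0,1]$. Indeed, let $\ve_k\to\ve$ and $w_k=P_s^{\ve_k}\1_{S_0}$. The energy inequality bounds $w_k$ and $\nabla_{\ve_k}w_k$ in $L^2((0,T)\times D)$. Any weak limit belongs to $L^2(0,T;\cV_\ve)$ and solves the linear problem with parameter $\ve$. By uniqueness it equals $P^\ve_s\1_{S_0}$.

By (5.2), $\ln\tilde q_\ve$ is bounded uniformly in $\ve$ and in the realization. So there is a neighborhood $\cN$ of $\ve_0$ for which the bounded random variable
\[
Z=\beta'T+\inf_{\ve\in\cN}\ln(\tilde q_\ve/C_0)
\]
has $\E Z>0$. By Birkhoff's theorem, the limits of $k^{-1}\sum_{l<k}Z\circ\theta^{j+ln}$ exist for $j=0,\dots,|n|-1$, and their average over $j$ is $\E Z$. Choose $j$ for which the limit is positive, and put $\Sigma_k=\sum_{l<k}Z\circ\theta^{j+ln}$. Then $\max_{l\le k}\Sigma_l-\Sigma_k=o(k)$.

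If $0<a\le\alpha e^{-\beta'T}$, then $ae^{\beta't}P_t\1_{S_i}$ is a subsolution for $t\le T$. So for $\ve\in\cN$,
\[
u^\ve(s)\ge a\ \text{ on }S_i\quad\Longrightarrow\quad u^\ve(s+T)\ge a\exp(Z\circ\theta^i)\ \text{ on }S_{i+n}.
\]
By (2.2) and Lemma 3.2, $u^\ve(1)\ge a_0$ on $S_j$ for some $a_0\in(0,\alpha e^{-\beta'T}]$ that does not depend on $\ve$. Put $a_k=a_0\exp(\Sigma_k-\max_{l\le k}\Sigma_l)$. Then $a_{k+1}=\min\{a_0,\,a_k\exp(Z\circ\theta^{j+kn})\}$, so by induction
\[
u^\ve(1+kT)\ge a_k=e^{-o(k)}\quad\text{on }S_{j+kn},\qquad\ve\in\cN.\tag{6.4}
\]

\textit{Step 2: all velocities.} Let $\delta>0$ be small. Apply Step 1 to finitely many rationals $c$ that approximate every point of $\cK$ within $\delta$, and intersect the neighborhoods. Suppose that $S_i$ meets $\{x/t\in\cK\}$. Choose the corresponding $c$, and $k$ with $1+kT\in[(1-\delta)t-T,(1-\delta)t]$. For large $t$ we have $|i-j-kn|\le R(t-1-kT)$, where $R$ depends only on $\cK$. By (2.2), (5.2) and (6.4), $u^\ve(t)\ge e^{-C_R\delta t-o(t)}$ on $S_i$. It remains to take $\delta<\eta/C_R$. $\square$

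\st{Lemma 6.2.} \textit{For $\ve_0$ and $\cK$ as in Lemma 6.1 there is a non-random neighborhood $\cN$ of $\ve_0$ such that, almost surely, $u^\ve(t)\to1$ uniformly in $x/t\in\cK$, $z$ and $\ve\in\cN$.}

\st{Proof.} Let $\cK^\delta$ denote the closed $\delta$-neighborhood of $\cK$, and fix $\delta$ with $\cK^{3\delta}\subset(c_-^{\ve_0},c_+^{\ve_0})$. Let $\ell$ be the Lipschitz constant of $f$, and let $C_1$ be the constant of Lemma 3.1 for $m=1$. Choose $\sigma>0$ so small that $(\ell+C_1)\sigma<\delta$ and $\cK^{2\delta}\subset(1-\sigma)\cK^{3\delta}$. Put $s=\sigma t$ and $\eta=\beta\sigma/4$.

By Lemma 6.1 for $\cK^{3\delta}$, for large $t$ and $\ve\in\cN$ we have $u^\ve(t-s)\ge e^{-\eta t}$ on $A=\{x/t\in\cK^{2\delta}\}$. Let $U$ solve $U'=f(U)$ with $U(0)=e^{-\eta t}$. It reaches any given level below $1$ within time $2\eta t/\beta+O(1)=s/2+O(1)$. Hence $U(s)\to1$ as $t\to\infty$.

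The function $(U(\tau)-u^\ve(t-s+\tau))_+$ is a subsolution of $w_\tau=L_\ve w+\ell w$, and at $\tau=0$ it is at most $\1_{D\setminus A}$. So on $\{x/t\in\cK\}$, by Lemma 3.1,
\[
u^\ve(t)\ge U(s)-e^{\ell s}P_s\1_{D\setminus A}\ge U(s)-Ce^{(\ell+C_1)\sigma t-2\delta t}\to1.\qquad\square
\]

\st{Proof of Theorem 6.1.} Lemma 6.2 gives (6.3). By Lemma 3.2, $g\le CP_1\1_{S_0}$. So (2.2) and Lemma 3.1 with $m=|p|$ give
\[
u^\ve(t,x,z)\le Ce^{\beta t}P_1P_t\1_{S_0}\le C_pe^{\beta t-px}M_\ve(t,p).\tag{6.5}
\]
Let $p>0$ be a minimizer for $c_+^\ve$ in (6.1). For $x\ge(c_+^\ve+\delta)t$, the right side of (6.5) is at most $e^{-p\delta t+o(t)}$ by (5.5). The left front is treated in the same way with $p<0$. This proves (6.2).

In the two cases of the last assertion, $\cE_\ve$ is symmetric on $\cV_\ve$. Then $\av{P_t\1_{S_0}}_i=\av{P_t\1_{S_i}}_0$. By (5.3) and (5.4), $I_\ve$ is even, and so is $H_\ve$. $\square$

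\st{Proof of Theorem 6.2.} Theorem 4.1 and (5.5) give
\[
|H_\ve(p)-H_{\ve'}(p)|\le C_R|\ve-\ve'|\qquad\text{for }|p|\le R.\tag{6.6}
\]
The minima in (6.1) are attained in $[1/C,C]$, so the Lipschitz bound follows.

Fix $\delta>0$ and $\ve_0\in[0,1]$. For $\ve$ near $\ve_0$ we have $|c_\pm^\ve-c_\pm^{\ve_0}|<\delta/2$. So Lemma 6.2 gives (6.3) uniformly in a non-random neighborhood of $\ve_0$. Next, use (6.5) with a minimizer $p$ for $c_+^{\ve_0}$, and apply Theorem 4.1. For $x\ge(c_+^\ve+\delta)t$ this gives
\[
u^\ve(t,x,z)\le\exp\left(-p\delta t/2+C|\ve-\ve_0|t+o(t)\right),
\]
where the $o(t)$ does not depend on $\ve$. The left front is treated in the same way. Thus (6.2) is also uniform in a non-random neighborhood of $\ve_0$. Finitely many of these neighborhoods cover $[0,1]$, and it suffices to consider rational $\delta$. $\square$

\section{Sharpness of the results}

Let $h$ be the $1$-periodic function equal to $3+4x$ on $[-\frac12,-\frac14]$, to $2$ on $[-\frac14,\frac14)$, and to $1$ on $[\frac14,\frac12]$. Put
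\[
D=\{0<z<h(x)\}\setminus\bigcup_{n\in\mathbb Z}\,[n,n+\tfrac14]\times\{1\},\qquad V=0 .
\]
This channel satisfies Assumptions 1--3. It has the wing $(0,\frac14)\times(1,2)$, open to the left, and its translates.

\st{Theorem 7.1.} \textit{For this channel and every KPP function $f$ there is $\kappa>0$ such that $c_+^\ve\le c_+^0-\kappa\ve$ for all small $\ve$.}

\st{Proof.} Let $p>0$ be a minimizer for $c_+^0$ in (6.1), and write $H_\ve=H_\ve(p)$. It suffices to show that $H_\ve\le H_0-\ve/C$ for small $\ve$.

By Lemmas 3.1 and 3.2, $e^{-px}P_1e^{px}$ acts on periodic functions as an integral operator whose kernel is bounded above and below. By the Krein--Rutman theorem it has a unique positive eigenfunction, up to a factor. By uniqueness, this is an eigenfunction for all $t$. Since $P_t$ is symmetric, (5.5) identifies the eigenvalue. We obtain $\Phi\asymp e^{px}$ with $e^{-px}\Phi$ periodic and $L_\ve\Phi=H_\ve\Phi$. Likewise, as $H_0(\cdot)$ is even, there is $\Psi\asymp e^{-px}$ on $\Gamma$ with $e^{px}\Psi$ periodic and $L_0\Psi=H_0\Psi$.

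The flux of $\Psi$ through a cross-section is $-2H_0$ times the integral of $\Psi$ over the part of $D$ that it cuts off on its right. So $H_0\ne0$, as $\Psi$ is not constant. The function $H_0(\cdot)$ is even, convex and zero at the origin, hence $H_0>0$. By (6.6), $H_\ve\asymp1$ for small $\ve$.

\textit{Step 1: reduction to the junction.} Let $\overline\Phi=\Pi\Phi$. On $0<x<\frac14$, use the indices $1$ and $2$ for the main channel and the wing, and put
\[
d=\overline\Phi_1-\overline\Phi_2,\qquad y=\Psi_1-\Psi_2 .
\]
Both tubes are straight, so $d''=2H_\ve d$ and $y''=2H_0y$. We have $y(0)=0$ and $y'(\frac14)=\Psi_1'(\frac14)<0$. So $y$ is a negative multiple of $\sinh(\sqrt{2H_0}\,x)$, and $y'(0)<0$. Computing the fluxes of $\Phi$, we find
\[
d'(0)=2H_\ve\Big(\int_{D\cap\{x<0\}}\Phi+2\int_{\rm wing}\Phi\Big)\asymp1 .
\]

Let $\Omega=D\cap\{|x|<\frac12\}$. Test the equation for $\Phi$ with $\zeta\Psi$. Since $\Phi\Psi$, $\Phi_x\Psi$ and $\Phi_x\Psi_x$ are periodic, we get $H_\ve\int_\Omega\Phi\Psi=-\frac12\int_\Omega\Phi_x\Psi_x$. On each edge $\int\Phi_x\,dz=l\,\overline\Phi'$, except on $(-\frac12,-\frac14)$, where there is the additional term $4(\overline\Phi-\Phi(x,h(x)))$. By Lemma 4.3 this term contributes $O(\ve^{3/2})$. Now integrate by parts along the edges. Only the junction at $x=0$ leaves a boundary term. There $2\Psi'(0-)=\Psi_1'(0)+\Psi_2'(0)$ and $2\overline\Phi(0-)=\overline\Phi_1(0)+\overline\Phi_2(0)$. We obtain
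\[
(H_\ve-H_0)\int_\Omega\Phi\Psi=\tfrac14\,y'(0)\,d(0)+O(\ve^{3/2}).\tag{7.1}
\]

\textit{Step 2: the junction.} On the rectangle $(-\frac14,\frac14)\times(0,1)$ put $w(x,z)=\Phi(x,z)-\Phi(x,2-z)$. It solves $w_{xx}+\ve^{-2}w_{zz}=2H_\ve w$. It vanishes on $\{x<0,\ z=1\}$ and satisfies the Neumann condition on the rest of the horizontal sides. Also $\int_0^1w\,dz=d$ for $x>0$. The function
\[
\Xi(x,z)=\frac{2\ve}\pi\,\mathrm{Re}\ \mathrm{arsinh}\,\exp\Big(\frac\pi2\Big(\frac x\ve+iz\Big)\Big)
\]
lies in $H^1$ of the rectangle, solves $\Xi_{xx}+\ve^{-2}\Xi_{zz}=0$, and satisfies the same boundary conditions. Put $\lambda(x)=(x+\frac{2\ln2}\pi\ve)\1_{x>0}$. Then $|\Xi-\lambda|\le C\ve e^{-|x|/\ve}$, and $|(\Xi-\lambda)_x|\le Ce^{-|x|/\ve}$ for $|x|\ge\frac18$.

Let $\chi(x)$ be a cut-off function supported in $(-\frac14,\frac14)$ and equal to $1$ on $[-\frac18,\frac18]$. Test the equation for $w$ with $\chi\Xi$, test the equation for $\Xi$ with $\chi w$, and subtract:
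\[
\int\chi'(w_x\Xi-w\Xi_x)+2H_\ve\int\chi w\Xi=0 .
\]
By Lemma 3.3, $w$ is bounded in $L^\infty$ and $w_x$ is bounded in $L^2$. So replacing $\Xi$ by $\lambda$ changes the left side by $O(\ve^2)$. After this replacement it equals $\int_0^{1/4}(\chi(d'\lambda-d))'\,dx$. Hence
\[
d(0)=\frac{2\ln2}\pi\,\ve\,d'(0)+O(\ve^2).
\]
Insert this into (7.1). Since $y'(0)<0$ and $d'(0)\asymp1$, we get $H_\ve\le H_0-\ve/C$ for small $\ve$. $\square$

\medskip
We close with two examples showing that smoothness, bounded widths and stationarity cannot replace a uniform condition such as Assumption 1. In both, $V=0$.

\st{Remark 7.1.} \textit{The limits need not commute.} Let $D=\{|z-h(x)|<1\}$ with $h$ smooth. On $[n,n+1]$ let $h$ go strictly monotonically from $-2$ to $2$ and back $N_n$ times, where the $N_n\ge1$ are i.i.d.\ with infinite mean. The graph is a line of constant width, so the graph speed is $\sqrt{2\beta}$.

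The set $D\cap\{|z|<1\}$ has one component for each monotone piece of $h$. Let $\varrho$ be a continuous function on $D$ that equals $z+\mathrm{const}$ on the ascending components, equals $-z+\mathrm{const}$ on the descending ones, and is locally constant elsewhere. Then $|\nabla_\ve\varrho|\le1/\ve$, and $|\varrho|/|x|\to\infty$ almost surely as $|x|\to\infty$. The weighted energy inequality gives $\int e^{2|\varrho|}(u^\ve)^2\le e^{(2\beta+\ve^{-2})t}\int e^{2|\varrho|}g^2$. So $\int_{|x|>ct}(u^\ve)^2\to0$ for every $c>0$. The speed in the channel is thus zero for every $\ve>0$.

\st{Remark 7.2.} \textit{On the graph, the front need not fill the wings.} Suppose that the wing near $x=n$ consists of a neck with resistance $R_n=\int dx/l$, followed by a chamber of fixed area. Let the $\ln R_n\ge0$ be i.i.d.\ with infinite mean. Let $\chi$ equal $0$ outside this wing and $1$ on the chamber, with $|\chi'|=1/(R_nl)$ on the neck. Since $0\le u^0\le1$,
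\[
\frac d{dt}\int u^0\chi\le\frac1{2R_n}+\beta\int u^0\chi .
\]
So for large $n$ the integral of $u^0$ over the chamber is at most $e^{\beta t}/(2\beta R_n)$. Almost surely $\limsup_nn^{-1}\ln R_n=\infty$. Hence for every $c>0$ infinitely many chambers are still almost empty at the time $t=n/c$, and (6.3) fails in the wings.

\end{document}
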